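\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Ug}{\mathcal{U}\mathfrak{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\tfg}{\widetilde{\mathfrak{g}}}
\newcommand{\ZFr}{Z_{\mathrm{Fr}}}
\newcommand{\Db}{D^{\mathrm{b}}}
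\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Support varieties of non-restricted blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we compute the support variety of every block with nilpotent $p$-character for the Lie algebra of a reductive group in odd good characteristic, under the standard hypotheses. It is the intersection of the stabilizer of the $p$-character with the closure of the Richardson orbit attached to the Harish-Chandra character. In large characteristic we deduce the support variety and the complexity of every simple module in a regular block.
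\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Support varieties for reductive Lie algebras}
\label{ss:intro}

Let $G$ be a connected reductive group over an algebraically closed field $\bk$ of odd characteristic $p$, with Lie algebra $\fg$. We impose the standard hypotheses: the derived subgroup of $G$ is simply connected, $p$ is good for $G$, and $\fg$ carries a nondegenerate invariant bilinear form. Each simple $\fg$-module is a module for a reduced enveloping algebra $\cU_\chi\fg$, where $\chi\in\fg^*$, and a theorem of Kac--Weisfeiler and Friedlander--Parshall reduces the study of these algebras to the case where $\chi$ is nilpotent.

To a finite-dimensional $\cU_\chi\fg$-module $M$, Friedlander and Parshall~\cite{fp} attach its \emph{support variety}, or rank variety,
\[
\cV(M)=\{0\}\cup\{x\in\fg \mid x^{[p]}=0 \text{ and $M$ is not free over } \bk[x]/(x-\chi(x))^p\}.
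\]
This closed cone is zero exactly when $M$ is projective. Its dimension is the complexity of $M$, i.e.~the rate of growth of a minimal projective resolution.

Fix a maximal torus $T$, with Lie algebra $\ft$ and Weyl group $W$, and let $\Lambda=X^*(T)/pX^*(T)\subset\ft^*$. For nilpotent $\chi$, the blocks of $\cU_\chi\fg$ are labelled by the Harish-Chandra characters $\lambda\in\Lambda/W$, see~\cite{bgo}. (Our labels include the shift by $\rho$.) The support variety of the block of $\lambda$ is
\[
\cV(\chi,\lambda)=\bigcup_M \cV(M),
\]
where $M$ runs over the finite-dimensional modules in this block, or equivalently over the simple ones. The problem we consider is to compute these varieties.

Two general results were available. The first concerns $\chi=0$. The stabilizer $G_\lambda$ of $\lambda$ is a Levi subgroup. If $\fn_P$ is the nilradical of a parabolic subalgebra with Levi factor $\Lie(G_\lambda)$, then
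\[
\overline{\bbO}_\lambda:=G\cdot\fn_P
\]
is the closure of a Richardson orbit, and does not depend on $P$. Nakano, Parshall and Vella~\cite{npv} proved that $\cV(0,\lambda)=\overline{\bbO}_\lambda$, in the work where they settled Jantzen's conjecture~\cite{j-weyl} on the supports of Weyl modules. The second result concerns all the blocks of $\cU_\chi\fg$ taken together. Premet~\cite{p-support,p-complexity} showed that the union of the varieties $\cV(\chi,\lambda)$ over $\lambda$ consists of the elements $x$ with $x^{[p]}=0$ in the stabilizer
\[
\fg_\chi=\{x\in\fg\mid\chi([x,\fg])=0\}.
\]
Individual blocks with $\chi\neq0$ were studied by Gordon and Premet~\cite{gp}, who used their support varieties to find the blocks of finite and of tame representation type.

\subsection{Blocks}

Our main result solves the problem for all blocks.

\begin{thm}
\label{thm:blocks}
For any nilpotent $\chi\in\fg^*$ and any $\lambda\in\Lambda$ we have
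\[
\cV(\chi,\lambda)=\fg_\chi\cap\overline{\bbO}_\lambda.
\]
In particular, the largest complexity of a module in this block is $\dim(\fg_\chi\cap\overline{\bbO}_\lambda)$.
\end{thm}

The inclusion of the left-hand side in the right-hand side follows from the results just quoted by degenerating $\chi$ to $0$. Such degenerations already occur in~\cite{gp}, and we claim no novelty for this half. The content of the theorem is the opposite inclusion. To our knowledge it was open for singular $\lambda$ and general $\chi\neq0$; if $p$ is less than the Coxeter number then every $\lambda$ is singular.

For $\chi=0$ the lower bound is a matter of dimension, because $\cV(0,\lambda)$ is a $G$-stable closed subset of an orbit closure. This method is not available when $\chi\neq0$, since $\fg_\chi\cap\overline{\bbO}_\lambda$ can be reducible, and can contain infinitely many orbits of the stabilizer of $\chi$. We treat one element $x$ at a time instead.

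\subsection{A trace in top degree}

Let $n=\dim\fg$. Given a family of $\fg$-modules $M_y$ over a smooth variety of dimension $n$, one can multiply the $n$ first-order deformation classes of $M_y$ in $H^*(\fg,\End M_y)$ and take the trace. This defines a regular function $\Delta$ of $y$, with the following two properties.
\begin{enumerate}
\item If $x$ acts freely on $M_y$, and $y$ is a critical point of the function by which $x^p$ acts, then $\Delta(y)=0$.
\item If $y$ lies over the Azumaya locus of $\Ug$, and the map to the spectrum of the center is \'etale at $y$, then $\Delta(y)\neq0$.
\end{enumerate}
We apply this to a family coming from differential operators on a partial flag variety. There the second property applies outside a subset of codimension two, so $\Delta$ vanishes nowhere. The first property then shows that $x$ does not act freely at the critical points, and these are easy to locate.

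The algebra of differential operators we use is that of Bezrukavnikov--Mirkovi\'c--Rumynin~\cite{bmr2}, although their localization theorem plays no role in the proof of Theorem~\ref{thm:blocks}. Working over regular $p$-characters, where $\Ug$ is an Azumaya algebra, and then extending in codimension two, is a known technique; see for instance~\cite[\S\S3--4]{br-hecke}.

\subsection{Simple modules}

Call $\lambda$ \emph{regular} if its stabilizer in $W$ is trivial. In this case $\overline{\bbO}_\lambda$ is the nilpotent cone $\cN$. Our second result says that, in large characteristic, every simple module in a regular block has the largest possible support.

\begin{thm}
\label{thm:simples}
There is an integer $p_0$, depending only on the root system, such that the following holds if $G$ is semisimple and $p\geq p_0$. For any nilpotent $\chi$, any regular $\lambda\in\Lambda$, and any simple $\cU_\chi\fg$-module $E$ in the block of $\lambda$, we have
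\[
\cV(E)=\fg_\chi\cap\cN.
\]
In particular $\cV(E)$ is irreducible, and the complexity of $E$ is $\dim\fg_\chi-\rk G_\chi$.
\end{thm}

For $\chi=0$ this is due to Drupieski--Nakano--Parshall~\cite{dnp}, who assume Lusztig's character formula. Our proof relies on the positive gradings of Bezrukavnikov--Mirkovi\'c~\cite{bm}, and inherits from them a bound $p_0$ which is not explicit.

\begin{rmk}
We do not determine the supports of the individual simple modules in singular blocks, or for $p<p_0$. The first of these questions has a different answer: in~\S\ref{ss:example} we exhibit a simple module in a singular block whose support is strictly smaller than that of the block.
\end{rmk}

\subsection{Contents}

In Section~\ref{sec:prelim} we collect the facts we need on enveloping algebras, and prove the upper bound in Theorem~\ref{thm:blocks}. In Section~\ref{sec:trace} we define and study the function $\Delta$. In Section~\ref{sec:blocks} we construct the family of modules and finish the proof of Theorem~\ref{thm:blocks}. Section~\ref{sec:simples} is devoted to simple modules.

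\section{Blocks and free actions}
\label{sec:prelim}

\subsection{Notation}

We identify $\fg$ with $\fg^*$ by means of the invariant form whenever convenient. We denote by $\Phi$ the root system, and by $\Phi^+$ a system of positive roots. The superscript $(1)$ stands for the Frobenius twist, and we use the same letter for a point of a variety and for the corresponding point of its twist.

The following consequences of the standard hypotheses can be found in~\cite[\S\S6--7]{j-lie} and~\cite[\S3]{bgo}. Levi subgroups of $G$ satisfy the same hypotheses. For $x\in\fg$, the centralizer $\fg_x$ is the Lie algebra of the stabilizer $G_x$. For $\lambda\in\ft^*$, the group $G_\lambda$ is a Levi subgroup, whose Weyl group is the stabilizer of $\lambda$ in $W$.

\subsection{The center}
\label{ss:center}

The elements $x^p-x^{[p]}$, for $x\in\fg$, generate the Frobenius center $\ZFr\cong\scO(\fg^{*(1)})$, over which $\Ug$ is finite. We identify $(\Ug)^G$ with $\scO(\ft^*/W)$ in such a way that a module of highest weight $\mu$ has character $\mu+\rho$. The Artin--Schreier map $\ft^*\to\ft^{*(1)}$ is the quotient by the translation action of $\Lambda$, and the spectrum of the center of $\Ug$ is
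\[
\fZ=\fg^{*(1)}\times_{\ft^{*(1)}/W}\ft^*/W.
\]
The \emph{Azumaya locus} is the open subset of $\fZ$ over which $\Ug$ is an Azumaya algebra. We will use the following facts, for which we refer to~\cite{bgl} and~\cite[\S\S2--3]{bgo}.
\begin{enumerate}
\item[(Z1)] The Azumaya locus is the smooth locus of $\fZ$. Its closed points are the central characters of the simple modules of dimension $p^{|\Phi^+|}$.
\item[(Z2)] It contains every point whose image in $\fg^{*(1)}$ is regular, i.e.~has a stabilizer of dimension $\rk G$.
\end{enumerate}

\subsection{Free actions}
\label{ss:free}

Let $X$ be an endomorphism of a finite-dimensional vector space $M$, with $X^p=0$. We say that $X$ \emph{acts freely} if $M$ is free over $\bk[X]/(X^p)$. This is equivalent to $\ker X=\im X^{p-1}$, and also to $\ker X^{p-1}=\im X$. Freeness passes to direct summands. If two terms of a short exact sequence are free then so is the third. A tensor product, or a space of linear maps, is free as soon as one of the two factors is (with $X$ acting by the Leibniz rule). Recall also the identity
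\begin{equation}
\label{eqn:ad}
(\ad X)^{p-1}(b)=\sum_{i=0}^{p-1}X^i\,b\,X^{p-1-i}.
\end{equation}
It shows that if $\id_M\in(\ad X)^{p-1}(\End M)$ then $\ker X\subset\im X^{p-1}$, so that $X$ acts freely. This is Higman's criterion.

If $x\in\fg$ satisfies $x^{[p]}=0$, a $\cU_\chi\fg$-module will be called \emph{$x$-free} if $x-\chi(x)$ acts freely on it.

\subsection{The upper bound}

We will use two of the results mentioned in~\S\ref{ss:intro}, namely
\begin{align}
\label{eqn:premet}
\cV(M)&\subset\fg_\chi\quad\text{for any $\cU_\chi\fg$-module $M$},\\
\label{eqn:npv}
\cV(0,\lambda)&=\overline{\bbO}_\lambda\quad\text{for any $\lambda\in\Lambda$}.
\end{align}
For the first one see~\cite{p-support}, and for the second one see~\cite[Theorems~4.6.1 and~6.2.1]{npv}. Note that~\eqref{eqn:npv} implies that $x^{[p]}=0$ for all $x\in\overline{\bbO}_\lambda$.

\begin{lem}
\label{lem:closed}
Let $\lambda\in\Lambda$, and let $x\in\fg$ be nonzero with $x^{[p]}=0$. The set
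\[
\Sigma=\{\xi\in\fg^* \text{ nilpotent}\mid x\in\cV(\xi,\lambda)\}
\]
is closed in $\fg^*$.
\end{lem}

\begin{proof}
Let $\cU^\lambda$ be the quotient of $\Ug$ by the ideal generated by the kernel of the character $\lambda$ of $(\Ug)^G$. It is a finitely generated $\ZFr$-module, supported on nilpotent elements. The operator $\ad x$ is $\ZFr$-linear and its $p$-th power is zero. Let $C$ be the cokernel of $(\ad x)^{p-1}$ on $\cU^\lambda$. We will show that $\Sigma$ is the support of the submodule $\ZFr\cdot1\subset C$.

Let $\xi$ be nilpotent, and let $\fm\subset\ZFr$ be its maximal ideal. If $1$ vanishes in $C_\fm$, then Higman's criterion shows that all the simple modules in the block are $x$-free, so that $\xi\notin\Sigma$.

Conversely, assume that all these simple modules are $x$-free. For each $k\geq1$, the composition factors of the bimodule $\cU^\lambda/\fm^k\cU^\lambda$ have the form $\Hom_\bk(E',E)$, with $E$ and $E'$ simple modules in the block. Hence $\ad x$ acts freely on this bimodule. Since $[x,1]=0$, the element $1$ belongs to the image of $(\ad x)^{p-1}$ there. Thus $1\in\fm^kC$ for all $k$, and by Krull's intersection theorem $1$ vanishes in $C_\fm$.
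\end{proof}

For a nilpotent element $x\in\fg$, let $\gamma$ be an associated cocharacter, and let $\fg=\bigoplus_i\fg(i)$ be the grading it defines. Then $x\in\fg(2)$, and
\begin{equation}
\label{eqn:centralizer}
\fg_x=\Lie(H)\oplus\bigoplus_{i>0}\bigl(\fg_x\cap\fg(i)\bigr),
\end{equation}
where $H$ is the centralizer of $\gamma$ in $G_x$, which is a reductive Levi factor of $G_x$; see~\cite[\S5]{j-nilp}.

\begin{prop}
\label{prop:upper}
We have $\cV(\chi,\lambda)\subset\fg_\chi\cap\overline{\bbO}_\lambda$.
\end{prop}

\begin{proof}
Let $x\in\cV(\chi,\lambda)$ be nonzero. By~\eqref{eqn:premet} we have $x\in\fg_\chi$; in other words $\chi$, viewed in $\fg$, belongs to $\fg_x$. The set $\Sigma$ of Lemma~\ref{lem:closed} contains $\chi$. It is stable under the stabilizer of the line $\bk x$, because $\cV(g\xi,\lambda)=g\cV(\xi,\lambda)$ for $g\in G$ and support varieties are cones. In particular it is stable under $\gamma(\Gm)$ and under $H$.

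By~\eqref{eqn:centralizer} the limit $\chi_0=\lim_{t\to0}\gamma(t)\chi$ exists, and it is a nilpotent element of $\Lie(H)$. As $H$ is reductive, some cocharacter of $H$ contracts $\chi_0$ to $0$. Since $\Sigma$ is closed, we obtain first $\chi_0\in\Sigma$ and then $0\in\Sigma$. Hence $x\in\overline{\bbO}_\lambda$ by~\eqref{eqn:npv}.
\end{proof}

\section{A trace in top degree}
\label{sec:trace}

\subsection{Definition}
\label{ss:Delta}

Set $n=\dim\fg$. Throughout this section $Y$ is a smooth affine variety of dimension $n$, equipped with \'etale coordinates $t_1,\dots,t_n$, and
\[
\varrho:\Ug\to\Mat_m(\scO(Y))
\]
is an algebra morphism which sends the center of $\Ug$ to scalar matrices. It thus induces a morphism $\psi:Y\to\fZ$. For a closed point $y\in Y$ we denote by $M_y$ the $\fg$-module $\bk^m$ obtained by evaluating $\varrho$ at $y$.

Consider the elements
\[
c_i=\frac{\partial}{\partial t_i}\bigl(\varrho_{|\fg}\bigr)\ \in\ \fg^*\otimes\Mat_m(\scO(Y)),\qquad 1\leq i\leq n.
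\]
Their values $c_i(y)$ are $1$-cocycles in the Chevalley--Eilenberg complex $\bigwedge\fg^*\otimes\End M_y$, which is a dg algebra. The class of $c_i(y)$ in
\[
H^1(\fg,\End M_y)=\Ext^1_{\Ug}(M_y,M_y)
\]
is that of the first-order deformation of $M_y$ in the direction $\partial/\partial t_i$. After choosing a basis of $\bigwedge^n\fg^*$, we can define
\[
\Delta=\tr(c_1c_2\cdots c_n)\ \in\ \scO(Y).
\]

The Lie algebra $\fg$ is unimodular, so that for any $\fg$-module $V$ we have $H^n(\fg,V)=V/\fg V$. In particular the trace descends to a linear form
\begin{equation}
\label{eqn:trace}
H^n(\fg,\End M_y)=\End M_y/[\fg,\End M_y]\to\bk,
\end{equation}
and $\Delta(y)$ only depends on the cohomology classes of the cocycles $c_i(y)$.

\subsection{Vanishing}

Let $x\in\fg$ be nonzero with $x^{[p]}=0$. Then $x^p$ is central in $\Ug$, so $\varrho(x)^p$ is the scalar matrix given by some function $f_x\in\scO(Y)$.

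\begin{lem}
\label{lem:vanishing}
Let $y\in Y$ be a closed point at which $f_x$ and $df_x$ vanish. If $x$ acts freely on $M_y$, then $\Delta(y)=0$.
\end{lem}

\begin{proof}
Let $X$ be the action of $x$ on $M_y$, and let $b_i\in\End M_y$ be the value of $c_i(y)$ on $x$. Differentiating the equality $\varrho(x)^p=f_x$ at $y$ and using~\eqref{eqn:ad}, we find that
\[
(\ad X)^{p-1}(b_i)=\frac{\partial f_x}{\partial t_i}(y)=0.
\]
Since $X$ acts freely on $M_y$, the operator $\ad X$ acts freely on $\End M_y$. Therefore $b_i=[X,a_i]$ for some $a_i\in\End M_y$. Subtracting from $c_i(y)$ the coboundary of $a_i$, we obtain a cohomologous cocycle which vanishes on $x$. These $n$ cocycles belong to the subalgebra $\bigwedge(\fg/\bk x)^*\otimes\End M_y$, which is zero in degree $n$. Hence their product is zero.
\end{proof}

\subsection{Nonvanishing}

\begin{lem}
\label{lem:nonvanishing}
Assume that $m=p^{|\Phi^+|}$. Let $y\in Y$ be a closed point such that $z=\psi(y)$ belongs to the Azumaya locus and $\psi$ is \'etale at $y$. Then $\Delta(y)\neq0$.
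\end{lem}

\begin{proof}
By (Z1) the completed local ring $R$ of $\fZ$ at $z$ is regular of dimension $n$, and the completion of $\Ug$ at $z$ is isomorphic to $\Mat_m(R)$. For dimension reasons $M_y$ is the simple module of this algebra. We deduce isomorphisms of graded algebras
\[
H^*(\fg,\End M_y)\cong\Ext^*_{\Ug}(M_y,M_y)\cong\Ext^*_R(\bk,\bk)\cong\textstyle\bigwedge T_z\fZ.
\]
In degree $1$, this identification sends a first-order deformation of $M_y$ to the tangent vector given by the action of the center. Hence the class of $c_i(y)$ corresponds to $d\psi(\partial/\partial t_i)$. These vectors form a basis of $T_z\fZ$, so the product of the $n$ classes is nonzero.

It remains to see that~\eqref{eqn:trace} is injective. The morphism $\Ug\to\End M_y$ is surjective, so $[\fg,\End M_y]=[\End M_y,\End M_y]$, and the latter space is the kernel of the trace.
\end{proof}

\section{Support varieties of blocks}
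\label{sec:blocks}

In this section we fix $\lambda\in\Lambda$ and set $L=G_\lambda$. We denote by $W_L$ the Weyl group of $L$, and by $\fl$ its Lie algebra. We choose a parabolic subgroup $P$ with Levi factor $L$, with unipotent radical $N_P$ and Lie algebra $\fp=\fl\oplus\fn_P$. The unipotent radical of the opposite parabolic subgroup is denoted $N_P^-$.

\subsection{The parabolic Grothendieck resolution}

Consider the smooth variety
\[
\tfg_P=G\times^P\fn_P^\perp=T^*(G/N_P)/L,
\]
where $\fn_P^\perp\subset\fg^*$ is the annihilator of $\fn_P$. It has dimension $n$. It comes with the morphism $\mu:\tfg_P\to\fg^*$ given by $[g,\xi]\mapsto g\xi$, and with the morphism $\tfg_P\to\ft^*/W_L$ which sends $[g,\xi]$ to the image of $\xi_{|\fl}$ in $\fl^*/L$. Over the set $\fg^*_{\mathrm{reg}}$ of regular elements, these maps induce an isomorphism
\begin{equation}
\label{eqn:regular}
\mu^{-1}(\fg^*_{\mathrm{reg}})\xrightarrow{\sim}\fg^*_{\mathrm{reg}}\times_{\ft^*/W}\ft^*/W_L,
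\end{equation}
see~\cite[Lemma~3.5.3 and Remark~3.5.4]{r-kostant}. The following lemma is standard.

\begin{lem}
\label{lem:codim}
The complement of $\mu^{-1}(\fg^*_{\mathrm{reg}})$ in $\tfg_P$ has codimension at least $2$.
\end{lem}

\begin{proof}
Let $B$ be a Borel subgroup with $T\subset B\subset P$, and write $\fb=\ft\oplus\fn_B$ for its Lie algebra. The natural map $\tfg_B\to\tfg_P$ is a surjection between varieties of the same dimension, compatible with $\mu$. It therefore suffices to show that the non-regular elements have codimension at least $2$ in $\fb$. Now each coset $h+\fn_B$ with $h\in\ft$ contains a regular element, namely the sum of $h$ and a regular nilpotent element of $\fg_h$ lying in $\fn_B$. For general $h$ the coset consists of regular elements.
\end{proof}

For $x\in\fg$, let $\mu_x$ be the function $[g,\xi]\mapsto(g\xi)(x)$ on $\tfg_P$.

\begin{lem}
\label{lem:critical}
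If $\chi\in\fn_P^\perp$ and $x\in\fn_P\cap\fg_\chi$, then $\mu_x$ and $d\mu_x$ vanish at $[1,\chi]$.
\end{lem}

\begin{proof}
The function $\mu_x$ is zero on the fiber $\fn_P^\perp$ over the base point of $G/P$. The tangent space at $[1,\chi]$ is spanned by this fiber and by the vectors coming from the action of $\fg$. The derivative of $\mu_x$ along $a\in\fg$ is $-\chi([a,x])=0$.
\end{proof}

\subsection{Differential operators}
\label{ss:diff-op}

We now recall, in a local form, a construction from~\cite[\S1.2]{bmr2}. By differential operators we mean crystalline ones. The variety $G/N_P$ contains $N_P^-\times L$ as an open subset, and $L$ acts on it by right multiplication. The $L$-invariant differential operators on this open subset form the algebra
\[
\scD=D(N_P^-)\otimes\cU\fl,
\]
and the action of $G$ on $G/N_P$ defines an algebra morphism $\varphi:\Ug\to\scD$.

The Weyl algebra $D(N_P^-)$ is an Azumaya algebra of degree $p^{\dim N_P^-}$ over its center $\scO((T^*N_P^-)^{(1)})$. The variety $T^*N_P^-\times\fl^*$ is the open subset $\tfg_P^\circ\subset\tfg_P$ lying over the big cell of $G/P$. Applying~\S\ref{ss:center} to $L$, we see that the spectrum of the center of $\scD$ is
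\[
\fZ_P=\tfg_P^{\circ(1)}\times_{\ft^{*(1)}/W_L}\ft^*/W_L.
\]

The morphism $\varphi$ sends the center of $\Ug$ into that of $\scD$, in the following way. For $x\in\fg$, the element $\varphi(x^p-x^{[p]})$ is the $p$-curvature of the vector field defined by $x$, which is the function $\mu_x$ on the Frobenius twist. The subalgebra $(\Ug)^G$ is sent to $1\otimes(\cU\fl)^L$ by the relative Harish-Chandra homomorphism. On spectra, the latter is the natural map $\ft^*/W_L\to\ft^*/W$ preceded by the translation by a $W_L$-invariant element of $\Lambda$ (the usual $\rho$-shift). This translation does not affect the Artin--Schreier map, and we incorporate it in the identification of the spectrum of $(\cU\fl)^L$ with $\ft^*/W_L$. With this convention, the morphism
\[
\psi_P:\fZ_P\to\fZ
\]
defined by $\varphi$ is induced by $\mu$ and by the natural map $\ft^*/W_L\to\ft^*/W$.

If $\chi\in\fn_P^\perp$ is nilpotent then so is $\chi_{|\fl}$. Hence $y_\chi=([1,\chi],\lambda)$ is a point of $\fZ_P$, and we have $\psi_P(y_\chi)=(\chi,\lambda)$.

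\begin{lem}
\label{lem:local}
The point $y_\chi$ has an open neighborhood $\Omega\subset\fZ_P$ such that:
\begin{enumerate}
\item the projection $\Omega\to\tfg_P^{(1)}$ is \'etale;
\item $\scD$ is an Azumaya algebra of degree $p^{|\Phi^+|}$ over $\Omega$;
\item $\psi_P$ is \'etale at each point of $\Omega$ lying over $\fg^{*(1)}_{\mathrm{reg}}$.
\end{enumerate}
\end{lem}

\begin{proof}
We will use twice the fact that, if a finite group $\Gamma$ acts on an affine variety $V$ and $\Gamma'\subset\Gamma$ is the stabilizer of a point $v$, then $V/\Gamma'\to V/\Gamma$ is \'etale at the image of $v$; see~\cite[Exp.~V, Proposition~2.2]{sga1}.

(1) We have $\ft^{*(1)}/W_L=\ft^*/(\Lambda\rtimes W_L)$, and the stabilizer of $\lambda$ in $\Lambda\rtimes W_L$ is $W_L$. So $\ft^*/W_L\to\ft^{*(1)}/W_L$ is \'etale at $\lambda$, and the claim follows by base change.

(2) It suffices to show that $(\chi_{|\fl},\lambda)$ is in the Azumaya locus of $\cU\fl$. This locus is open and $L$-stable, and $0$ is in the closure of the orbit of $\chi_{|\fl}$. It is therefore enough to consider the point $(0,\lambda)$. As $\lambda$ is fixed by $W_L$, this point is the central character of a restricted baby Verma module for $\fl$ whose restriction to the derived subgroup is the Steinberg module. This module is simple, so (Z1) applies.

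(3) By~\eqref{eqn:regular}, over regular elements $\psi_P$ is the restriction to an open subset of a base change of $\ft^*/W_L\to\ft^*/W$. This map is \'etale near $\lambda$, because the stabilizer of $\lambda$ in $W$ is $W_L$.
\end{proof}

\begin{prop}
\label{prop:lower}
Let $\chi\in\fn_P^\perp$ be nilpotent. There exists a $\cU_\chi\fg$-module $M$ in the block of $\lambda$ such that $\fn_P\cap\fg_\chi\subset\cV(M)$.
\end{prop}

\begin{proof}
Let $\Omega$ be as in Lemma~\ref{lem:local}; it is smooth of dimension $n$. Choose a connected affine \'etale neighborhood $(Y,y)\to(\Omega,y_\chi)$ which admits \'etale coordinates, and over which the Azumaya algebra $\scD$ splits. Then $\varphi$ induces a morphism
\[
\varrho:\Ug\to\Mat_m(\scO(Y)),\qquad m=p^{|\Phi^+|},
\]
as in~\S\ref{ss:Delta}. The module $M=M_y$ has central character $(\chi,\lambda)$.

By (Z2), Lemma~\ref{lem:local}(3) and Lemma~\ref{lem:nonvanishing}, the function $\Delta$ is nonzero at all the closed points of $Y$ lying over $\fg^{*(1)}_{\mathrm{reg}}$. The other points form a subset of codimension at least $2$, by Lemma~\ref{lem:codim} and Lemma~\ref{lem:local}(1). Since the zero set of a nonzero function is empty or of codimension $1$, we conclude that $\Delta$ vanishes nowhere. In particular $\Delta(y)\neq0$.

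Now let $x\in\fn_P\cap\fg_\chi$ be nonzero. We have $x^{[p]}=0$ since $x\in\overline{\bbO}_\lambda$, and also $\chi(x)=0$. The function $f_x$ is the pullback to $Y$ of the function $\mu_x$ on $\tfg_P^{(1)}$. By Lemma~\ref{lem:critical}, both $f_x$ and $df_x$ vanish at $y$. As $\Delta(y)\neq0$, Lemma~\ref{lem:vanishing} shows that $x$ does not act freely on $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}

In view of Proposition~\ref{prop:upper}, what is left to show is that any $x\in\fg_\chi\cap\overline{\bbO}_\lambda$ belongs to $\cV(\chi,\lambda)$. Let $e\in\fg$ be the element corresponding to $\chi$. Then $e\in\fg_x=\Lie(G_x)$, so by~\cite[Proposition~14.25]{borel} there is a Borel subgroup $B'$ of the identity component of $G_x$ such that $e\in\Lie(B')$.

The variety
\[
\{gP\in G/P\mid x\in g\cdot\fn_P\}
\]
is projective and stable under $G_x$, and it is nonempty because $x\in G\cdot\fn_P$. Hence it contains a point fixed by $B'$. After conjugating the pair $(x,\chi)$, we can assume that this is the base point. Then $x\in\fn_P$ and $B'\subset P$. The second condition gives $e\in\fp$, that is, $\chi\in\fn_P^\perp$. Proposition~\ref{prop:lower} now shows that $x\in\cV(\chi,\lambda)$. \qed

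\begin{rmk}
As an illustration, take $G=\mathrm{GL}_3$, let $\chi$ correspond to the matrix unit $E_{13}$, and let $\lambda$ have a stabilizer of order $2$. Then $\overline{\bbO}_\lambda$ consists of the nilpotent matrices of rank at most $1$, and $\cV(\chi,\lambda)$ is the union of the two planes $\bk E_{12}\oplus\bk E_{13}$ and $\bk E_{23}\oplus\bk E_{13}$. Thus, in contrast with the restricted case, the support variety of a block can be reducible.
\end{rmk}

\section{Support varieties of simple modules}
\label{sec:simples}

In~\S\S\ref{ss:grading}--\ref{ss:proof-simples} we assume that $G$ is semisimple, that $p$ exceeds the Coxeter number, and that $\lambda$ is regular. We fix a nilpotent $\chi$, and denote by $\sfC$ the category of finite-dimensional $\Ug$-modules with generalized central character $(\chi,\lambda)$. Its simple objects are the simple modules in the block of $\lambda$.

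\subsection{Wall-crossing functors and gradings}
\label{ss:grading}

Choose a weight in the fundamental alcove whose central character is $\lambda$. For each wall $s$ of this alcove we have the wall-crossing functor $\Theta_s:\sfC\to\sfC$, obtained by composing the biadjoint translation functors onto and out of the wall. It is exact and self-adjoint, and $\Theta_sM$ is a direct summand of the tensor product of $M$ with a finite-dimensional $G$-module. In particular, $\Theta_s$ preserves $\cU_\chi\fg$-modules, and it preserves $x$-free ones. By~\cite[\S2]{bmr2}, the cones of the adjunction morphisms define mutually inverse autoequivalences of $\Db(\sfC)$,
\[
I_s=\mathrm{Cone}(\id\to\Theta_s),\qquad I_s^{-1}=\mathrm{Cone}(\Theta_s\to\id)[-1].
\]

Let $\cB$ be the flag variety of $G^{(1)}$, and let $\widetilde S\subset T^*\cB$ be the preimage of a Slodowy slice through $\chi$. This is a smooth connected variety. It has a $\Gm$-action which contracts it to the Springer fiber $\cB_\chi$, and for which the symplectic form has weight $2$. The following theorem collects the results of Bezrukavnikov--Mirkovi\'c that we need.

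\begin{thm}[\cite{bm}]
\label{thm:bm}
There is an integer $p_0$, depending only on the root system, such that for $p\geq p_0$ there exists a $\Gm$-equivariant vector bundle $\scE$ on $\widetilde S$ with the following properties. Set $A=\End(\scE)^{\mathrm{op}}$, and let $\mathsf{G}$ be the category of finite-dimensional graded $A$-modules.
\begin{enumerate}
\item The algebra $A$ is nonnegatively graded, and $A_0$ is semisimple. The functor $R\Hom(\scE,-)$ is an equivalence from the bounded derived category of equivariant coherent sheaves on $\widetilde S$ supported on $\cB_\chi$ to $\Db(\mathsf{G})$.
\item There is an exact and faithful functor $F:\mathsf{G}\to\sfC$, unchanged by grading shifts, which induces a bijection between the simple objects of $\mathsf{G}$ up to shift and the simple objects of $\sfC$.
\item For each wall $s$ there is an autoequivalence $\sfT_s$ of $\Db(\mathsf{G})$, commuting with grading shifts, such that $F\circ\sfT_s^{\pm1}\cong I_s^{\pm1}\circ F$. On the Grothendieck group we have
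\begin{equation}
\label{eqn:hecke}
\sfT_s-\sfT_s^{-1}=\pm(v-v^{-1}),
\end{equation}
where $v$ is the shift which raises degrees by $1$.
\item For $\nu$ in the root lattice, tensoring with the line bundle $\scO_\cB(\nu)$ corresponds, up to a grading shift, to a composition of functors $\sfT_s^{\pm1}$.
\end{enumerate}
\end{thm}

The bundle $\scE$ is constructed in~\cite[\S1.5]{bm}, and the positivity in (1) is property $(\star)$ from~\cite[\S5.3 and \S6]{bm}. The functor $F$ is the pushforward to the Grothendieck resolution followed by the localization equivalence, see~\cite[\S1.6]{bm}. The functors $\sfT_s$ are the Coxeter generators in the affine braid group action of~\cite{br-braid}; for the quadratic relation and the comparison with the $I_s$ see~\cite[\S1.3 and \S1.6]{bm}.

From now on we assume that $p\geq p_0$.

\subsection{Semisimplicity}

The next lemma is the non-restricted analogue of Vogan's semisimplicity property~\cite{vogan}; for $\chi=0$ see also~\cite{r-koszul}. We deduce it from Theorem~\ref{thm:bm}.

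\begin{lem}
\label{lem:semisimple}
Let $E\in\sfC$ be simple, with $\Theta_sE\neq0$. Then $E$ embeds in $\Theta_sE$, the quotient $Q=\Theta_sE/E$ satisfies $Q/\rad Q\cong E$, and $\rad Q$ is semisimple.
\end{lem}

\begin{proof}
The adjunction morphisms $E\to\Theta_sE$ and $\Theta_sE\to E$ are nonzero, hence respectively injective and surjective. Thus $I_sE=Q$, and $I_s^{-1}E$ is the kernel $K$ of the second morphism. The modules $Q$ and $K$ have the same composition factors.

Let $\widetilde E\in\mathsf{G}$ be the simple object concentrated in degree $0$ such that $F\widetilde E\cong E$. Since $F$ is exact and faithful, $\widetilde Q=\sfT_s\widetilde E$ and $\widetilde K=\sfT_s^{-1}\widetilde E$ belong to $\mathsf{G}$, and their images under $F$ are $Q$ and $K$. By~\eqref{eqn:hecke} we have
\begin{equation}
\label{eqn:QK}
[\widetilde Q]-[\widetilde K]=\pm(v-v^{-1})[\widetilde E].
\end{equation}
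In particular $E$ is a composition factor of $Q$, so that $[\Theta_sE:E]\geq2$.

Let $J$ be the set of isomorphism classes of simple objects which are not killed by $\Theta_s$, and consider the matrix $(n_{E'E''})$ indexed by $J$, where $n_{E'E''}=[\Theta_sE'':E']$. Both $I_s$ and $I_s^{-1}$ act on the Grothendieck group of $\sfC$ as $\Theta_s-1$, so $\Theta_s^2=2\Theta_s$ there. Hence the square of our matrix is twice the matrix itself. Its entries are nonnegative, and we have just seen that its diagonal entries are at least $2$. The inequalities
\[
2n_{E'E'}\geq n_{E'E'}^2,\qquad
2n_{E'E''}\geq(n_{E'E'}+n_{E''E''})\,n_{E'E''}\quad(E'\neq E'')
\]
then show that it is twice the identity. So $E$ occurs exactly once in each of $Q$ and $K$, and all the other composition factors are killed by $\Theta_s$.

By self-adjointness, a simple quotient or submodule of $\Theta_sE$ is not killed by $\Theta_s$. It follows that $Q$ has simple top $E$ and that $K$ has simple socle $E$. Therefore the top of $\widetilde Q$ and the socle of $\widetilde K$ are simple too. They are shifts of $\widetilde E$, lying in some degrees $a$ and $b$ respectively.

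Since $A$ is nonnegatively graded with $A_0$ semisimple, the other composition factors of $\widetilde Q$ lie in degrees $>a$, and those of $\widetilde K$ lie in degrees $<b$. By~\eqref{eqn:QK} these other factors are the same for the two modules, and moreover $\{a,b\}=\{1,-1\}$. Hence $\rad\widetilde Q$ is concentrated in degree $0$, and so is semisimple. The same then holds for $\rad Q=F(\rad\widetilde Q)$.
\end{proof}

\subsection{Transitivity}

\begin{lem}
\label{lem:transitive}
A nonzero Serre subcategory $\mathsf{S}\subset\sfC$ which is stable under all the functors $\Theta_s$ is equal to $\sfC$.
\end{lem}

\begin{proof}
The complexes with cohomology in $\mathsf{S}$ are preserved by the functors $I_s^{\pm1}$. Let $E\in\mathsf{S}$ be simple, and let $\scF\neq0$ be the complex on $\widetilde S$ corresponding to a graded lift of $E$. Choose $\nu$ in the root lattice such that $\scO_\cB(\nu)$ is ample. By Theorem~\ref{thm:bm}(3)--(4), for every $k$ the cohomology modules of
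\[
R\Hom\bigl(\scE,\scF\otimes\scO_\cB(k\nu)\bigr)
\]
are sent to $\mathsf{S}$ by $F$.

Let $E'\in\sfC$ be any simple object. There is a nonzero idempotent $\varepsilon\in A_0$ which kills all the simple graded $A$-modules except the lifts of $E'$. It defines a nonzero direct summand $\scE'$ of $\scE$, which has positive rank everywhere since $\widetilde S$ is connected. Hence $(\scE')^\vee\otimes\scF$ is a nonzero bounded complex, whose cohomology sheaves are supported on the projective variety $\cB_\chi$. By Serre's theorems we have $R\Hom(\scE',\scF\otimes\scO_\cB(k\nu))\neq0$ for $k\gg0$. This means that $\varepsilon$ acts nontrivially on one of the cohomology modules above. That module has a lift of $E'$ as a composition factor, so $E'\in\mathsf{S}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simples}}
\label{ss:proof-simples}

The inclusion $\cV(E)\subset\fg_\chi\cap\cN$ is~\eqref{eqn:premet}. For the converse, fix a nonzero $x\in\fg_\chi\cap\cN$, and let $\mathsf{S}\subset\sfC$ be the Serre subcategory generated by the $x$-free simple modules. We must show that $\mathsf{S}=0$.

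Let $E'$ be an $x$-free simple module with $\Theta_sE'\neq0$. Then $\Theta_sE'$ is $x$-free. By~\S\ref{ss:free} and Lemma~\ref{lem:semisimple} so is $Q=\Theta_sE'/E'$, and then so is $\rad Q=\ker(Q\to E')$. The latter module is semisimple, so its composition factors are direct summands, and are therefore $x$-free. Thus $\Theta_sE'\in\mathsf{S}$.

We have shown that $\mathsf{S}$ is stable under all the $\Theta_s$. By Theorem~\ref{thm:blocks} some simple module in the block is not $x$-free, so $\mathsf{S}\neq\sfC$. Lemma~\ref{lem:transitive} now gives $\mathsf{S}=0$.

Finally, apply~\eqref{eqn:centralizer} to the element of $\fg$ corresponding to $\chi$. An element of $\fg_\chi$ is nilpotent exactly when its component in $\Lie(H)$ is. The nilpotent cone of $\Lie(H)$ is irreducible, of codimension $\rk H=\rk G_\chi$. This proves the last assertion. \qed

\subsection{A singular example}
\label{ss:example}

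We conclude by showing that the regularity of $\lambda$ is needed for every simple module to have the support of its block. Let $G=\mathrm{GL}_4$ with $p$ odd, and let $\fp$ be the block upper triangular subalgebra with Levi factor $\mathfrak{gl}_2\times\mathfrak{gl}_2$. Set
\[
x=E_{12}+E_{23},\qquad\chi=\tr(x\,\cdot\,).
\]
Then $x\in\fp\cap\fg_\chi$ has Jordan type $(3,1)$, and $x^{[p]}=0$. The form $\chi$ vanishes on the nilradical of $\fp$ and on the second copy of $\mathfrak{gl}_2$, and it is regular nilpotent on the first copy.

Let $V_1$ be a simple $\cU_\chi\mathfrak{gl}_2$-module, for the first copy, with singular central character. It has dimension $p$, and $\cV(V_1)=\{0\}$ by Theorem~\ref{thm:blocks}. Let $V$ be the $\fp$-module obtained by tensoring $V_1$ with a restricted character of the second copy, and set
\[
E=\cU_\chi\fg\otimes_{\cU_\chi\fp}V.
\]
We have $\dim E=p^5$, and the orbit of $\chi$ has dimension $10$. Hence $E$ is simple, by the Kac--Weisfeiler conjecture proved in~\cite{p-kw}.

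The central character of $E$ has the form $\lambda=(a,a,b+1,b)$, and we can choose the character of the second copy so that $a\notin\{b,b+1\}$. Then $\bbO_\lambda$ is the orbit of type $(3,1)$, so that $x\in\cV(\chi,\lambda)$ by Theorem~\ref{thm:blocks}.

On the other hand $x$ acts on $V$ as $E_{12}$ does, hence freely. The Poincar\'e--Birkhoff--Witt filtration of $E$ is $\fp$-stable, and its subquotients are tensor products of $V$ with restricted $\fp$-modules. So $E$ is $x$-free, and $\cV(E)\neq\cV(\chi,\lambda)$.

\end{document}
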